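\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\sI}{{\mathcal I}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Krasikov--Lagarias Bound\\[3pt] for the $3x+1$ Problem}\\
\vspace{\baselineskip}
(Claude. Autonomous unpublished manuscript)\\
\vspace{1.5\baselineskip}
{\bf ABSTRACT}
\end{center}

We give a short proof of the theorem of Krasikov and Lagarias that converts
feasible solutions of a linear program $(\bmod\ 3^k)$ into lower bounds for the
number of $3x+1$ predecessors of an integer. A feasible solution defines a
weight on the positive integers such that no integer outweighs its preimages
taken together. Summing this inequality over the finite set to be counted
gives the theorem, with a constant four times as large as the original one.
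No elimination of advanced variables is needed, and no induction.

\section{Introduction}

The $3x+1$ function on the positive integers is given by $T(n)=n/2$ for even
$n$ and $T(n)=(3n+1)/2$ for odd $n$. It is conjectured that every orbit of $T$
contains $1$; see \cite{La85} for background. One measure of progress is the
size of $\pi_a(x)$, the number of $n\le x$ whose orbit contains a given
integer $a$.

Crandall \cite{Cr78} showed in 1978 that $\pi_1(x)$ grows at least like a
positive power of $x$. In 1989 Krasikov \cite{Kr89} obtained the exponent $3/7$
from a system $\sI_k$ of difference inequalities indexed by residue classes
$(\bmod\ 3^k)$, and Wirsching \cite{Wi93} raised this to $0.48$. Applegate and
Lagarias \cite{AL95} attached linear programs to such systems and reached
$0.81$. Their argument is an induction on a time variable $y$. Since $\sI_k$
contains ``advanced'' terms, which refer to times later than $y$, they had to
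weaken the system first.

Krasikov and Lagarias \cite[Theorem 2.2]{KL03} proved that the linear program
$L_k^{NT}(\lambda)$ of the unweakened system also yields valid bounds, and
deduced the exponent $0.84$. They substitute the inequalities into one another,
discarding terms by a deletion rule, until no advanced term remains. They then
show that this process halts, that the deletions are legitimate, and that
feasibility passes to the linear program of the derived system, after which
induction on $y$ applies. A 2026 preprint of Mazur, which we know through the
account in \cite[\S2]{Ta26}, obtains the exponent $0.90$ from a feasible
solution for $k=18$. It too eliminates the advanced terms, by an adaptive
procedure.

The object of this paper is to prove the theorem with no elimination at all.
The time variable is $y=\log_2(x/a)$, and an advanced term merely records that
a preimage of $a$ can be smaller than $a$. The cutoff $x$ never changes, so the
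whole count takes place in one finite set of integers. This finiteness is lost
from view when one forms $\sI_k$ by taking an infimum over $a$. We therefore
keep $a$ and $x$ fixed, sum one inequality over that finite set, and take the
infimum last.

The ingredients have known sources. The analysis of preimages $(\bmod\ 9)$ is
Krasikov's \cite{Kr89}, and our weight is the trial function $c_k^m\lambda^y$
of \cite{AL95}, evaluated at individual integers. The summation is the
classical argument that a flow is bounded by the capacity of a cut \cite{FF56},
which is a standard way to bound the growth of a tree \cite{Ly90}. Our
contribution is the observation that a feasible solution of $L_k^{NT}(\lambda)$
can be used directly in that argument.

\section{Main Result}

We use the notation of \cite{KL03}. Fix $k\ge2$, put $\alpha:=\log_2 3$, and
write $[3^k]$ for the set of classes $m\ (\bmod\ 3^k)$ with
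$m\equiv2\pmod 3$. Let $\pi_a^*(x)$ be the cardinality of
$$
S_a(x):=\{n\ge1:\ \mbox{for some } j\ge0,\ T^{(j)}(n)=a \mbox{ and }
T^{(i)}(n)\le x \mbox{ for } 0\le i\le j\},
$$
so that $\pi_a^*(x)\le\pi_a(x)$. For $m\in[3^k]$ and $y\ge0$ put
$$
\phi_k^m(y):=\inf\{\pi_a^*(2^ya):\ a\ge1,\ a\equiv m\ (\bmod\ 3^k),\
a\mbox{ not in a cycle}\}.
$$

The linear program $L_k^{NT}(\lambda)$ has principal variables $c_k^m$ for
$m\in[3^k]$, auxiliary variables $c_{k-1}^m$ for $m\in[3^{k-1}]$, and a variable
$C_k^{max}$ to be minimized. Only its constraints matter here. They are, for
$m\in[3^k]$,
\begin{align}
1\le c_k^m&\le C_k^{max}, \tag{L0}\\
c_k^m&\le c_k^{4m}\lambda^{-2}+c_{k-1}^{(4m-2)/3}\lambda^{\alpha-2}
   &&\mbox{if } m\equiv2\ (\bmod\ 9), \tag{L1}\\
c_k^m&\le c_k^{4m}\lambda^{-2}
   &&\mbox{if } m\equiv5\ (\bmod\ 9), \tag{L2}\\
c_k^m&\le c_k^{4m}\lambda^{-2}+c_{k-1}^{(2m-1)/3}\lambda^{\alpha-1}
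   &&\mbox{if } m\equiv8\ (\bmod\ 9), \tag{L3}\\
c_{k-1}^m&\le c_k^m. \tag{L4}
\end{align}
Superscripts on $c_k$ are read $(\bmod\ 3^k)$ and those on $c_{k-1}$ are read
$(\bmod\ 3^{k-1})$. Thus (L4) bounds each auxiliary variable by the three
principal variables lying over it.\footnote{The arXiv version of \cite{KL03}
prints $3^k$ for $3^{k-1}$ in (L4). The intended constraint, used here, is
spelled out there after the definition of $\bar c_{k-1}^m$.}

\begin{theorem}\label{main}
Let $1\le\lambda\le2$. Suppose that $\{c_k^m\}$ are the principal variables of a
feasible solution of $L_k^{NT}(\lambda)$, and put
$C:=\max\{c_k^m: m\in[3^k]\}$. Then
\begin{equation}\label{bound}
\phi_k^m(y)\ \ge\ \frac{1}{C}\,c_k^m\lambda^y
\qquad\mbox{for all } m\in[3^k] \mbox{ and } y\ge0 .
\end{equation}
\end{theorem}

Theorem 2.2 of \cite{KL03} is this statement with $1/(4C)$ in place of $1/C$.

The entire proof is in \S3, and it uses only the definitions above. The last two
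sections are supplements. In \S4 we recover, by a separate short argument, the
bound that the method of \cite{KL03} gives for arbitrary solutions of $\sI_k$.
In \S5 we deduce the lower bound for $\pi_a(x)$.

\section{Weights on the Integers}

Put $\gamma:=\log_2\lambda\ge0$, so that $2^\gamma=\lambda$ and
$3^\gamma=\lambda^\alpha$. Define the {\em weight} of a positive integer $n$ by
$$
w(n):=\begin{cases}
c_k^{n}\,n^{-\gamma} & \mbox{if } n\equiv2\pmod 3,\\
w(2n) & \mbox{if } n\equiv1\pmod 3,\\
0 & \mbox{if } n\equiv0\pmod 3.
\end{cases}
$$
In all three cases $0\le w(n)\le Cn^{-\gamma}$.

\begin{lemma}\label{weight}
For every $n\ge1$,
\begin{equation}\label{sub}
w(n)\ \le\sum_{u:\ T(u)=n}w(u).
\end{equation}
\end{lemma}

\begin{proof}
One preimage of $n$ is $2n$. If $n\not\equiv2\pmod3$ then $w(n)=w(2n)$, and we
are done. If $n\equiv2\pmod3$ then
$$
w(2n)=w(4n)=c_k^{4n}\lambda^{-2}\,n^{-\gamma},
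$$
and $n$ has a second preimage, the odd integer $v=(2n-1)/3$. According as
$n\equiv2,5,8\pmod9$ we have $v\equiv1,0,2\pmod3$. Using (L4) and $v<2n/3$ we get
\begin{align*}
w(v)&=c_k^{2v}(2v)^{-\gamma}\ \ge\ c_{k-1}^{(4n-2)/3}\lambda^{\alpha-2}\,n^{-\gamma}
  &&\mbox{if } n\equiv2\ (\bmod\ 9),\\
w(v)&=0
  &&\mbox{if } n\equiv5\ (\bmod\ 9),\\
w(v)&=c_k^{v}\,v^{-\gamma}\ \ge\ c_{k-1}^{(2n-1)/3}\lambda^{\alpha-1}\,n^{-\gamma}
  &&\mbox{if } n\equiv8\ (\bmod\ 9).
\end{align*}
Hence $w(2n)+w(v)\ge c_k^n\,n^{-\gamma}=w(n)$, by (L1), (L2), (L3) respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take any $a\equiv m\pmod{3^k}$ that is not in a cycle, and put $x:=2^ya$. The
set $S:=S_a(x)$ is finite, and it contains $a$ because $a\le x$.

Consider a positive integer $u$ with $T(u)\in S$. Then $u\ne a$, since otherwise
the orbit of $a$ would return to $a$. So if $u\le x$ then
$u\in S\setminus\{a\}$. If $u>x$ then $u>T(u)$, which forces $u=2T(u)$. There
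are therefore at most $|S|$ integers $u$ of this second kind, and each has weight
at most $Cx^{-\gamma}$. Summing \eqref{sub} over $n\in S$ gives
$$
\sum_{n\in S}w(n)\ \le\sum_{u:\ T(u)\in S}w(u)
\ \le\sum_{u\in S\setminus\{a\}}w(u)\ +\ |S|\,Cx^{-\gamma}.
$$
After cancellation this reads $w(a)\le|S|\,Cx^{-\gamma}$, that is,
\begin{equation}\label{single}
\pi_a^*(x)\ \ge\ \frac1C\,c_k^m\Bigl(\frac xa\Bigr)^{\gamma}
=\frac1C\,c_k^m\lambda^y .
\end{equation}
Taking the infimum over $a$ proves \eqref{bound}.
\end{proof}

\section{General Solutions of the Difference Inequalities}

The proof above never uses the system $\sI_k$. The argument of \cite{KL03}
does, and so it bounds every positive nondecreasing solution of $\sI_k$, whether
or not it comes from the $3x+1$ function. This too can be done without
elimination, by a descent on the values of the functions instead of on $y$.

Real functions $\{f^m: m\in[3^k]\}$ on $[0,\infty)$ satisfy $\sI_k$ if, for all
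$y\ge2$,
\begin{align}
f^m(y)&\ge f^{4m}(y-2)+\min_{m'\equiv(4m-2)/3}f^{m'}(y+\alpha-2)
   &&\mbox{if } m\equiv2\ (\bmod\ 9), \tag{D1}\\
f^m(y)&\ge f^{4m}(y-2)
   &&\mbox{if } m\equiv5\ (\bmod\ 9), \tag{D2}\\
f^m(y)&\ge f^{4m}(y-2)+\min_{m'\equiv(2m-1)/3}f^{m'}(y+\alpha-1)
   &&\mbox{if } m\equiv8\ (\bmod\ 9). \tag{D3}
\end{align}
Each minimum is over the three $m'\in[3^k]$ in the indicated class
$(\bmod\ 3^{k-1})$.

\begin{theorem}\label{general}
Let $\lambda$, $c_k^m$ and $C$ be as in Theorem \ref{main}, and let $\delta>0$.
If the functions $f^m:[0,\infty)\to[\delta,\infty)$ satisfy $\sI_k$, then
$$
f^m(y)\ \ge\ \frac{\delta}{C}\,c_k^m\lambda^{y-2}
\qquad\mbox{for all } m\in[3^k] \mbox{ and } y\ge0 .
$$
\end{theorem}

\begin{proof}
Denote the right side by $g^m(y)$. By (L1)--(L4), the functions $g^m$ satisfy
(D1)--(D3) with $\le$ in place of $\ge$, and with each minimum replaced by any
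one of its three terms. Call a pair $(m,y)$ {\em bad} if $f^m(y)<g^m(y)$, and
call $f^m(y)$ its {\em value}.

Suppose that $(m,y)$ is bad. Then $y>2$, because $g^m\le\delta$ on $[0,2]$. In
the inequality for $f^m(y)$ choose $m'$ attaining the minimum, if there is one,
and compare with the reverse inequality for $g^m(y)$ with the same $m'$. Some
term on the right must belong to a bad pair. If $m\not\equiv5\pmod9$ there are
two terms, both at least $\delta$, so the new bad pair has value at most
$f^m(y)-\delta$. If $m\equiv5\pmod9$ the new bad pair has value at most
$f^m(y)$, and its class is $4m\equiv2\pmod9$, so the previous case applies to it.

Thus from any bad pair we obtain another whose value is smaller by at least
$\delta$. Since all values are positive, there are no bad pairs.
\end{proof}

\paragraph{Remark.}
For positive nondecreasing functions one may take $\delta=\min_m f^m(0)$. This
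gives the bound that results from combining Theorems 3.1, 3.2, 4.1 and 5.1 of
\cite{KL03}, with the same constant.

\section{Lower Bounds for $\pi_a(x)$}

The numerical exponent requires a feasible solution, which is found by computer.
We quote the computation of D. Applegate reported in \cite[\S6, Table 2]{KL03},
and have not repeated it: {\em $L_{11}^{NT}(\lambda)$ is feasible for
$\lambda=1.7922310$.} For this value $\log_2\lambda>0.841$.

\begin{theorem}[{\cite[Theorem 6.1]{KL03}}]
If $a\ge1$ is not divisible by $3$, then $\pi_a(x)\ge x^{0.84}$ for all
$x\ge x_0(a)$.
\end{theorem}

\begin{proof}
A cycle containing some $2^ia$ also contains $a$, so only finitely many of the
numbers $2^ia$ lie in a cycle. These numbers alternate between the classes $1$
and $2$ $(\bmod\ 3)$, so we can fix $b=2^ia\equiv2\pmod3$ not in a cycle. Every
orbit through $b$ contains $a$. Hence, whenever $L_k^{NT}(\lambda)$ is feasible
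with $1\le\lambda\le2$, inequality \eqref{single} and (L0) give
$$
\pi_a(x)\ \ge\ \pi_b^*(x)\ \ge\ \frac1C\Bigl(\frac xb\Bigr)^{\log_2\lambda}
\qquad\mbox{for } x\ge b .
$$
For the solution quoted above, the right side exceeds $x^{0.84}$ once $x$ is
large.
\end{proof}

The last display holds for every $k$. It therefore applies unchanged to feasible
solutions found for larger $k$, such as the one for $k=18$ mentioned in \S1.

\end{document}
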